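\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Iwasawa $\lambda$-invariants at least three]{Yamamoto's quadratic fields and Iwasawa $\lambda$-invariants at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we show that there are infinitely many imaginary quadratic fields in which $p$ splits and whose cyclotomic Iwasawa invariant $\lambda_p$ is at least $3$. The number of such fields with absolute discriminant at most $X$ is $\gg_p X^{1/p}/(\log X)^2$, and any finite set of odd primes can be treated simultaneously. The proof combines Yamamoto's construction of non-cyclic class groups with a $p$-adic degeneration of its parameters.
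\end{abstract}

\maketitle

\section{Introduction}
Fix an odd prime $p$. For an imaginary quadratic field $K$ of discriminant $d_K$, let $K_\infty=\bigcup_m K_m$ be its cyclotomic $\Z_p$-extension. By the theorems of Iwasawa and Ferrero--Washington~\cite{FW}, there are integers $\lambda_p(K)\ge0$ and $\nu_p(K)$ such that
$$
 v_p(|\Cl_{K_m}|)=\lambda_p(K)\,m+\nu_p(K)
$$
for all large $m$. Equivalently, $\lambda_p(K)$ is the $\Z_p$-rank of the Galois group $\X_p(K)$ of the maximal unramified abelian pro-$p$ extension of $K_\infty$.

It is an old problem to decide which values $\lambda_p(K)$ takes infinitely often when $p$ is fixed and $K$ varies. The random matrix model of Ellenberg, Jain and Venkatesh~\cite{EJV} predicts that every value occurs for a positive proportion of $K$; see~\cite{DFKS} for numerical data. Horie~\cite{horie} proved that $\lambda_p(K)=0$ infinitely often. If $p$ splits in $K$, then always $\lambda_p(K)\ge1$, and Gold~\cite{gold} gave a criterion for this inequality to be strict. Building on that criterion, Sands~\cite{sands} found infinitely many $K$ in which $p$ splits and $\lambda_p(K)\ge2$. Further families with $\lambda_p(K)\ge2$ were given by Ito~\cite{ito}. We have not found a larger bound for general $p$ in the literature.

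Our main result raises the bound to $3$, for several primes at once and with a power lower bound for the number of fields.

\begin{theorem}\label{th:main}
Let $n>1$ be an odd integer. Let $\mathcal K(n)$ be the set of imaginary quadratic fields $K$ which have the following properties for every prime $p$ dividing $n$:
\begin{enumerate}
\item $p$ splits in $K$,
\item the group of $\Gal(K_\infty/K)$-coinvariants of $\X_p(K)$ has a quotient isomorphic to $\Z_p\times(\Z_p/n\Z_p)^2$,
\item $\lambda_p(K)\ge3$.
\end{enumerate}
Then $\mathcal K(n)$ is infinite. More precisely, for all large $X$,
\begin{equation}\label{count}
 |\{K\in\mathcal K(n):\ |d_K|\le X\}|\gg_n \frac{X^{1/n}}{(\log X)^2}.
\end{equation}
\end{theorem}

The theorem falls short of what is expected in two respects. We do not prove that $\lambda_p(K)$ is unbounded, and we have no upper bound for $\lambda_p(K)$ in our family, so we cannot say that the value $3$ itself is attained.

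The method starts from the fields of Yamamoto~\cite{yamamoto}. These contain two explicit elements $\alpha$ and $\beta$ which generate $n$-th powers of ideals and give a subgroup $(\Z/n\Z)^2$ of $\Cl_K$. That subgroup contributes $2$ to $\lambda_p(K)$. When $p$ splits, the anticyclotomic $\Z_p$-extension contributes $1$. The two contributions cannot in general be added, because the first layers of the anticyclotomic extension may lie in the Hilbert class field. They can be added if $\alpha$ and $\beta$ are $n$-th powers in the completions of $K$ above $p$. This local requirement amounts to a $p$-adic Fermat equation for Yamamoto's parameters, which need not have a solution in units. We solve it close to a cusp of the Fermat curve. There Yamamoto's coprimality condition fails at $p$, but the valuations of $\alpha$ and $\beta$ remain divisible by $n$.

In Sect.~\ref{iwasawasec} we prove Theorem~\ref{th:criterion}, which turns such elements into a lower bound for $\lambda_p(K)$. This is a standard application of class field theory, and we include the details for completeness. Sect.~\ref{yamamotosec} recalls Yamamoto's construction and makes the choice of parameters. In Sect.~\ref{countsec} we count the resulting fields and deduce Theorem~\ref{th:main}.

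The exponent in~\eqref{count} is the one that Byeon~\cite{byeon} obtained for imaginary quadratic fields whose class group contains $(\Z/n\Z)^2$. As in his paper, the counting argument is that of Stewart and Top~\cite{ST}. We repeat it because our parameters are confined to a narrow sector.

For the two smallest odd primes, the inequality $\lambda_p(K)\ge3$ was already known for infinitely many $K$. Indeed, $\lambda_p(K)$ is at least the $p$-rank of $\Cl_K$, and there are infinite families of $3$-rank at least $4$ (Craig~\cite{craig}) and of $5$-rank at least $3$ (Mestre~\cite{mestre}). Those constructions are specific to these primes. For recent work relating $\lambda_p(K)$ to the class group of $K_1$ when $p$ does not split, see~\cite{JKLW}.

\section{Iwasawa modules at a split prime}\label{iwasawasec}

\subsection{Preliminaries}
Throughout this section, $K$ is an imaginary quadratic field and $p$ is an odd prime. We use the following known result.

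\begin{thm}[Iwasawa, Ferrero--Washington]
The $\Z_p$-module $\X_p(K)$ is free of rank $\lambda_p(K)$.
\end{thm}

To locate this in the literature, decompose $\X_p(K)$ under complex conjugation. The plus part is the corresponding module for $\Q$, which is zero. The minus part has vanishing $\mu$-invariant by~\cite{FW}, and is therefore $\Z_p$-free by~\cite[Cor.~13.29]{washington}.

Let $\A_{K,f}^\times$ be the group of finite ideles of $K$, and put
$$
 U^{(p)}=\prod_{v\nmid p}O_v^\times,\qquad
 \mathcal C=\A_{K,f}^\times/K^\times U^{(p)}.
$$
Here elements of $U^{(p)}$ have component $1$ at the places above $p$. Since $O_K^\times$ is finite, $K^\times$ is discrete in $\A_{K,f}^\times$, and so $K^\times U^{(p)}$ is closed. By class field theory, $\mathcal C$ is the Galois group of the maximal abelian extension of $K$ unramified outside $p$. It sits in an exact sequence
$$
 1\longrightarrow (O_K\otimes\Z_p)^\times/O_K^\times\longrightarrow\mathcal C\longrightarrow\Cl_K\longrightarrow1.
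$$
Let $\G=\Gal(L/K)$ be the pro-$p$ part of $\mathcal C$. The sequence shows that
\begin{equation}\label{structure}
 \G\cong\Z_p^2\times\T
\end{equation}
for a finite abelian $p$-group $\T$.

\begin{lemma}\label{unramified}
If $p$ splits in $K$, then $\Z_p\times\T$ is a quotient of the group of $\Gal(K_\infty/K)$-coinvariants of $\X_p(K)$.
\end{lemma}
\begin{proof}
Let $\p$ be a prime above $p$. As $K_\p=\Q_p$, the inertia group of $\p$ in $\G$ is a quotient of $1+p\Z_p\cong\Z_p$. It surjects onto $\Gal(K_\infty/K)\cong\Z_p$, because $\p$ is totally ramified in $K_\infty$. This surjection must then be injective, so $L/K_\infty$ is unramified above $p$, and hence everywhere.

Thus $\Gal(L/K_\infty)$ is a quotient of $\X_p(K)$. The group $\Gal(K_\infty/K)$ acts trivially on it, since $L/K$ is abelian. Finally, $\Gal(L/K_\infty)$ is the kernel of a surjection $\G\to\Z_p$, and by~\eqref{structure} it is isomorphic to $\Z_p\times\T$.
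\end{proof}

\subsection{A lower bound for $\lambda_p$}

\begin{theorem}\label{th:criterion}
Suppose that $p$ splits in $K$, and let $n$ be a positive multiple of $p$. Let $\alpha_1,\ldots,\alpha_r\in K^\times$ satisfy the following conditions:
\begin{enumerate}
\item each $(\alpha_i)$ is the $n$-th power of a fractional ideal,
\item each $\alpha_i$ is an $n$-th power in $K_\p$ for both primes $\p$ above $p$,
\item if $\prod_i\alpha_i^{e_i}$ is an $n$-th power in $K$, then $n$ divides every $e_i$.
\end{enumerate}
Then the group of coinvariants of $\X_p(K)$ surjects onto $\Z_p\times(\Z_p/n\Z_p)^r$, and $\lambda_p(K)\ge r+1$.
\end{theorem}
\begin{proof}
By (1) and (2), there are finite ideles $\xi_i$ such that
$$
 \xi_{i,v}^n\in\alpha_iO_v^\times\quad\text{for }v\nmid p,
 \qquad
 \xi_{i,v}^n=\alpha_i\quad\text{for }v\mid p.
$$
Then $\xi_i^n\in K^\times U^{(p)}$, so $(e_i)\mapsto\prod_i\xi_i^{e_i}$ defines a homomorphism $(\Z/n\Z)^r\to\mathcal C$.

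Suppose that $\prod_i\xi_i^{e_i}=\delta u$ with $\delta\in K^\times$ and $u\in U^{(p)}$. Take the component at a prime above $p$ and raise it to the $n$-th power. This gives $\prod_i\alpha_i^{e_i}=\delta^n$, so $n$ divides every $e_i$ by (3). Hence the homomorphism is injective.

Passing to $p$-primary parts, we see that $\T$ has a subgroup isomorphic to $(\Z_p/n\Z_p)^r$. Being finite abelian, it also has such a quotient. Lemma~\ref{unramified} now gives the first assertion. In particular, $\X_p(K)$ surjects onto $(\Z/p\Z)^{r+1}$. Since $\X_p(K)$ is free of rank $\lambda_p(K)$, the second assertion follows.
\end{proof}

\section{Yamamoto's fields}\label{yamamotosec}

\subsection{The construction}
From now on $n>1$ is a fixed odd integer. Following~\cite{yamamoto}, consider the symmetric polynomial
\begin{align*}
 D&=x^{2n}+y^{2n}+z^{2n}-2x^ny^n-2y^nz^n-2z^nx^n\\
  &=(x^n-y^n+z^n)^2-4(xz)^n\\
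  &=(y^n-x^n+z^n)^2-4(yz)^n.
\end{align*}
Let $x,y,z$ be integers with $D<0$. Put $K=\Q(\sqrt D)$ and
$$
 \alpha=\frac{x^n-y^n+z^n+\sqrt D}{2},\qquad \beta=z^n-\alpha.
$$
Then
\begin{equation}\label{normtrace}
\begin{aligned}
 \Tr\alpha&=x^n-y^n+z^n,&\qquad \N\alpha&=(xz)^n,\\
 \Tr\beta&=y^n-x^n+z^n,&\qquad \N\beta&=(yz)^n.
\end{aligned}
\end{equation}
So $\alpha$ and $\beta$ are non-zero elements of $O_K$. Since $D$ is the discriminant of the order $\Z[\alpha]$, we have $|d_K|\le|D|$.

\subsection{The choice of parameters}\label{parametersec}
For a prime $p\mid n$, the number $2$ is not a $p$-th power in the abelian field $\Q(\mu_n)$, because $\Q(2^{1/p})/\Q$ is not normal. Hence $\Q(\mu_n,2^{1/n})/\Q(\mu_n)$ is cyclic of degree $n$. By the Chebotarev density theorem, we can fix two distinct primes $q_1,q_2\equiv1\pmod n$ such that $2$ generates the cyclic group $\F_{q_i}^\times/(\F_{q_i}^\times)^n$ of order $n$.

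For $p\mid n$ we have $n\ge v_p(n)+1$, and therefore
\begin{equation}\label{powers}
 1+p^n\Z_p\subset(\Z_p^\times)^n.
\end{equation}
In particular, $1-p^n$ is an $n$-th power in $\Z_p$. By the Chinese remainder theorem, we can fix integers $b,c$ such that
\begin{align*}
 (b^n,c)&\equiv(1-p^n,1)\pmod{p^{2n}}\qquad\text{for all }p\mid n,\\
 (b,c)&\equiv(-1,1)\pmod{q_1},\\
 (b,c)&\equiv(1,2)\pmod{q_2}.
\end{align*}
The congruence modulo $q_1$ shows that $b$, $c$ and $b-c$ are non-zero. As $n$ is odd, it follows that
$$
 \Delta=(c^n-b^n)\,\bigl(c^n+(b-c)^n\bigr)\,\bigl(b^n+(c-b)^n\bigr)\ne0.
$$

We restrict Yamamoto's parameters by setting
\begin{equation}\label{line}
 x=t,\qquad y=t+bs,\qquad z=t+cs.
\end{equation}
Then $D=D(s,t)$ is a binary form of degree $2n$, with
\begin{equation}\label{signs}
 D(0,1)=-3,\qquad D(1,0)=(c^n-b^n)^2>0.
\end{equation}
Fix $0<\epsilon<1$ such that $D(s,t)<0$ whenever $0<s<\epsilon t$. We call a pair $(s,t)\in\Z^2$ \emph{admissible} if $0<s<\epsilon t$ and
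\begin{equation}\label{congruences}
 (s,t)\equiv
 \begin{cases}
 (1,0)\pmod{p^{2n}}&\text{for all }p\mid n,\\
 (1,0)\pmod{q_1},\\
 (1,-1)\pmod{q_2},\\
 (0,1)\pmod{\ell}&\text{for all primes }\ell\mid\Delta\text{ with }\ell\nmid nq_1q_2.
 \end{cases}
\end{equation}
These congruences define a single class in $(\Z/M\Z)^2$, where $M$ is the product of the moduli. All the choices made so far depend only on $n$.

\subsection{Local and global properties of $\alpha$ and $\beta$}

\begin{proposition}\label{yamamotoprop}
Let $(s,t)$ be admissible and $K=\Q(\sqrt{D(s,t)})$.
\begin{enumerate}
\item Every prime $p\mid n$ splits in $K$, and $\alpha,\beta$ are $n$-th powers in both completions of $K$ above $p$.
\item The ideals $(\alpha)$ and $(\beta)$ are $n$-th powers.
\item If $\alpha^i\beta^j$ is an $n$-th power in $K$, then $n\mid i$ and $n\mid j$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $p\mid n$. Modulo $p^{2n}$ we have $x\equiv0$, $y^n\equiv1-p^n$ and $z\equiv1$. Hence
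$$
 \Tr\alpha\in p^n(1+p^n\Z_p),\qquad v_p(\N\alpha)\ge2n^2\ge3n.
$$
It follows that $D\in p^{2n}(1+p^n\Z_p)$. Since $p$ is odd, $D$ has a square root in $p^n(1+p^n\Z_p)$, so $p$ splits in $K$. Under the embedding $K\to\Q_p$ defined by this root,
$$
 \alpha\in p^n(1+p^n\Z_p),\qquad \beta=z^n-\alpha\in1+p^n\Z_p.
$$
Both are $n$-th powers by~\eqref{powers}. Their images under the other embedding are $(xz)^n/\alpha$ and $(yz)^n/\beta$, which are $n$-th powers as well.

(2) We show that $n$ divides the valuations of $\alpha$ and $\beta$ at each prime of $K$ above a given rational prime $\ell$. For $\ell\mid n$ this follows from (1). For the other primes we use the following observation. Suppose that $\gamma\in O_K$ is non-zero, that $\N\gamma$ is an $n$-th power, and that $\ell$ does not divide both $\N\gamma$ and $\Tr\gamma$. Then no prime above $\ell$ divides both $\gamma$ and $\bar\gamma$, so the valuation of $\gamma$ at such a prime is either $0$ or that of $\N\gamma$. In both cases it is a multiple of $n$.

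Modulo $q_1$ we have $(x,y,z)\equiv(0,-1,1)$, so $\Tr\alpha\equiv2$ and $\N\beta\equiv-1$. Modulo $q_2$ we have $(x,y,z)\equiv(-1,0,1)$, so $\N\alpha\equiv-1$ and $\Tr\beta\equiv2$. If $\ell\mid\Delta$ and $\ell\nmid nq_1q_2$, then $(x,y,z)\equiv(1,1,1)$ modulo $\ell$, and both norms are prime to $\ell$. The observation applies in all these cases.

It remains to treat $\ell\nmid\Delta$. Dividing $(s,t)$ by $g=\gcd(s,t)$ divides $\alpha$ and $\beta$ by $g^n$. For this step, which does not use~\eqref{congruences}, we may therefore assume that $s$ and $t$ are coprime. If $\ell\nmid xyz$, both norms are prime to $\ell$. Otherwise $\ell\nmid s$ by~\eqref{line}, and~\eqref{normtrace} gives the following congruences modulo $\ell$:
\begin{align*}
 \Tr\alpha&\equiv s^n(c^n-b^n)&&\text{if }\ell\mid x,\\
 \Tr\beta&\equiv s^n\bigl(b^n+(c-b)^n\bigr)&&\text{if }\ell\mid y,\\
 \Tr\beta\equiv-\Tr\alpha&\equiv s^n\bigl(c^n+(b-c)^n\bigr)&&\text{if }\ell\mid z.
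\end{align*}
The right-hand sides are prime to $\ell$, so the observation applies again.

(3) We have $D\equiv4$ modulo $q_1$ and modulo $q_2$, so both primes split in $K$. At the prime above $q_1$ where $\sqrt D\equiv2$, we find $(\alpha,\beta)\equiv(2,-1)$. At the prime above $q_2$ where $\sqrt D\equiv-2$, we find $(\alpha,\beta)\equiv(-1,2)$. Now $-1$ is an $n$-th power. So if $\alpha^i\beta^j$ is an $n$-th power in $K$, then $2^i$ is one in $\F_{q_1}$ and $2^j$ is one in $\F_{q_2}$. The choice of $q_1$ and $q_2$ gives $n\mid i$ and $n\mid j$.
\end{proof}

\section{Counting the fields}\label{countsec}

\subsection{The discriminant form}

\begin{lemma}\label{factor}
There is a factorization $D=G^eH$ into binary forms with integer coefficients, where $G$ is irreducible over $\Q$ of degree at least $2$, the exponent $e$ is odd, and $G\nmid H$.
\end{lemma}
\begin{proof}
By~\eqref{signs}, the form $D$ takes both signs. So it is not a constant times a square, and it has an irreducible factor $G$ of odd multiplicity. It suffices to show that $D$ has no rational zero $(s,t)\ne(0,0)$.

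Suppose that $D(s,t)=0$. If one of $x,y,z$ vanishes, then $D$ is the square of the difference of the $n$-th powers of the other two, and so these two are equal. By~\eqref{line} this forces $s=0$, and then $t=0$. If $xyz\ne0$, then $(xz)^n$ and $(yz)^n$ are squares. Hence $x/z=u^2$ and $y/z=v^2$ with $u,v\in\Q^\times$, and
$$
 0=z^{-2n}D=\bigl((u^n-1)^2-v^{2n}\bigr)\bigl((u^n+1)^2-v^{2n}\bigr).
$$
Thus $u^n\pm1=\pm v^n$. As $n\ge3$ is odd, this contradicts Fermat's Last Theorem~\cite{wiles}.
\end{proof}

\subsection{Producing ramified primes}
The next proposition is proved by the method of Stewart and Top~\cite{ST}. All implied constants depend only on $n$.

\begin{proposition}\label{countprop}
For large $X$, the number of distinct fields $K=\Q(\sqrt{D(s,t)})$ with $(s,t)$ admissible and $|d_K|\le X$ is $\gg X^{1/n}/(\log X)^2$.
\end{proposition}
\begin{proof}
Let $Y$ be large, and let $\mathcal P$ be the set of primes $\ell\in(Y,2Y]$ for which $G(1,t)$ has a root modulo $\ell$. The Chebotarev density theorem gives $|\mathcal P|\gg Y/\log Y$. Since $Y$ is large, each $\ell\in\mathcal P$ is prime to $M$, and the roots of $G(1,t)$ modulo $\ell$ are simple and are not roots of $H(1,t)$. Lift one of them to a root $r_\ell$ modulo $\ell^2$, and put
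\begin{align*}
 \Lambda_\ell&=\{(s,t)\in\Z^2:\ t\equiv r_\ell s\pmod{\ell}\},\\
 \Lambda'_\ell&=\{(s,t)\in\Z^2:\ t\equiv r_\ell s\pmod{\ell^2}\}.
\end{align*}
These lattices have index $\ell$ and $\ell^2$ in $\Z^2$, and
\begin{equation}\label{oddvaluation}
 v_\ell(D(s,t))=e\qquad\text{if }(s,t)\in\Lambda_\ell\setminus\Lambda'_\ell\text{ and }\ell\nmid s.
\end{equation}

We first discard the lattices that contain a short vector. Let $0<\delta<1$. There are $O(\delta^2Y/\log Y)$ non-zero vectors $w\in\Z^2$ of length at most $\delta\sqrt{Y/\log Y}$. For each of them $0<|G(w)|\ll Y^n$, by Lemma~\ref{factor}. If $w\in\Lambda_\ell$, then $\ell\mid G(w)$, so $w$ lies in $O(1)$ of our lattices. Consequently, if $\delta$ is fixed and small enough, at least half of the primes in $\mathcal P$ have no such vector in their lattice.

Let $\ell$ be one of these remaining primes. By Minkowski's second theorem, $\Lambda_\ell$ has a basis $w_1,w_2$ consisting of vectors of length $O(\sqrt{Y\log Y})$. Since $\ell\nmid M$, the points of $\Lambda_\ell$ that satisfy~\eqref{congruences} form a coset of $M\Lambda_\ell$. If $C$ is a sufficiently large constant, the triangle
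$$
 0<s<\epsilon t,\qquad t\le C\sqrt{Y\log Y}
$$
therefore contains three points $w$, $w+Mw_1$, $w+Mw_2$ of this coset. They cannot all lie in $\Lambda'_\ell$, because $M\Lambda_\ell\not\subset\Lambda'_\ell$. Let $(s,t)$ be one that does not. It is admissible, and $0<s<\ell$ since $Y$ is large. By~\eqref{oddvaluation}, the prime $\ell$ ramifies in $K=\Q(\sqrt{D(s,t)})$. Moreover,
$$
 |d_K|\le|D(s,t)|\ll(Y\log Y)^n.
$$

A field whose discriminant satisfies this bound is ramified at only $O(1)$ primes larger than $Y$. So we have obtained $\gg Y/\log Y$ distinct fields. Taking $Y$ to be a small constant multiple of $X^{1/n}/\log X$ gives the proposition.
\end{proof}

\subsection{Fields with $\lambda_p\ge3$}
We can now prove Theorem~\ref{th:main}. Let $(s,t)$ be admissible. Then $D(s,t)<0$, so $K=\Q(\sqrt{D(s,t)})$ is imaginary quadratic. Let $p$ be a prime dividing $n$. By Proposition~\ref{yamamotoprop}, $p$ splits in $K$, and the elements $\alpha_1=\alpha$ and $\alpha_2=\beta$ satisfy the three hypotheses of Theorem~\ref{th:criterion} with $r=2$. Hence the coinvariants of $\X_p(K)$ surject onto $\Z_p\times(\Z_p/n\Z_p)^2$, and $\lambda_p(K)\ge3$.

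This holds for every $p\mid n$, so $K\in\mathcal K(n)$. The bound~\eqref{count} now follows from Proposition~\ref{countprop}. \qed

\end{document}
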